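\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}

\newcommand{\geh}{\mathfrak{g}}
\newcommand{\dia}{\diamondsuit}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\mathrm{wt}\,}
\newcommand{\High}{\mathrm{High}}
\newcommand{\RC}{\mathrm{RC}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Stable rigged configurations and the reversing automorphism]
{Stable rigged configurations and the reversing automorphism
of Kirillov--Reshetikhin crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In large rank, one-dimensional sums and fermionic formulas of nonexceptional type
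both reduce to type $A$. The first reduction is due to Lecouvey, Okado and Shimozono
and uses an automorphism of crystals. The second is due to Okado and Sakamoto and
uses an algorithm on rigged configurations. We prove the conjecture of Okado and
Sakamoto that the two agree element by element, for arbitrary tensor products of
Kirillov--Reshetikhin crystals and all three kinds of affine algebras. Both are
shown to be the combinatorial $R$-matrix with one crystal of large level.
\end{abstract}

\maketitle

\section{Introduction}

Let $\geh$ be a nonexceptional affine algebra with Dynkin nodes $I=\{0,1,\ldots,n\}$,
and let $B=B^{r_1,s_1}\ot\cdots\ot B^{r_L,s_L}$ be a tensor product of
Kirillov--Reshetikhin (KR) crystals. Put $|B|=\sum_jr_js_j$. The classically highest
elements of $B$ are called paths. The $X=M$ conjecture \cite{HKOTY,HKOTT} equates the
generating function $X$ of paths with the generating function $M$ of rigged
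configurations. In type $A$ it is proved by a bijection $\Phi^A$ \cite{KSS}.

For large $n$ and $\geh$ not of type $A$, both $X$ and $M$ depend on $\geh$ only through a
tile $\dia$, which is a box, a horizontal domino or a vertical domino. These three kinds
are represented by
\[
\geh=D_{n+1}^{(2)},\qquad C_n^{(1)},\qquad D_n^{(1)}.
\]
Each of $X$ and $M$ is then a sum of its type $A$ counterparts with
Littlewood--Richardson (LR) coefficients, and the two known proofs look unrelated.
For $X$, Lecouvey, Okado and Shimozono \cite{LOS} use a bijection $\sigma$ of $B$ that
reverses the Dynkin diagram. They send a path $b$ to $\High(\sigma(b))$, the highest
element of the classical component of $\sigma(b)$, which turns out to be a path of type $A$.
For $M$, Okado and Sakamoto \cite{OS} remove boxes from a rigged configuration
starting at the node $n$. This gives a bijection $\Psi=(\Psi_1,\Psi_2)$ whose first component
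is a rigged configuration of type $A$ and whose second is an LR tableau.

On the evidence of an example, Okado and Sakamoto predicted in \cite[Remark 3.2]{OS} that
$\Psi_1$ corresponds to $\High\circ\sigma$. The bijection $\Phi$ from paths to rigged
configurations of type $\geh$, which is needed to state this in general, was
later constructed in \cite{OSSS,OSSc}. The purpose of this paper is to prove the prediction. For each
of the three algebras, every $B$ with $n\ge3|B|+4$ and every path $b\in B$, we
show (Theorem \ref{th:main})
\begin{equation}\label{eq:main}
\Psi_1(\Phi(b))=\Phi^A\bigl(\High(\sigma(b))\bigr).
\end{equation}
We also identify the second component. The tableau $\Psi_2(\Phi(b))$ records exactly
the position of $\sigma(b)$ in its classical component, by a rule that does not depend
on $B$ (Theorem \ref{th:LR}). So we have the following commutative diagram, in which
the top arrow is read off from $\sigma(b)$ alone.
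\[
\begin{CD}
\{\text{paths of type }\geh\} @>{\sigma}>> \{\text{paths of type }A\}\times LR\\
@V{\Phi}VV @VV{\Phi^A\times\mathrm{id}}V\\
\{\text{RC of type }\geh\} @>{\Psi}>> \{\text{RC of type }A\}\times LR
\end{CD}
\]
Here RC means rigged configuration, and the shape of the LR tableau is required to
match the weights.

The proof does not compare the recursive algorithms for $\Phi$ and $\Psi$. We adjoin instead
the highest element $u$ of the KR crystal $B^{n,S}$, with $S$ large, and move it through $b$ by
the combinatorial $R$-matrix:
\[
R(u\ot b)=y\ot t.
\]
We then compute $y$ twice. On rigged configurations, $y$ is obtained by raising the
riggings at the node $n$ and applying Kashiwara operators to the coriggings. These operators
perform the box removals of $\Psi$. On crystals, $y$ is unchanged by
$e_0,\ldots,e_{n-1}$, and perfectness of $B^{n,S}$ determines its weight. A rigidity argument
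then gives $y=\High(\sigma(b))$.

Let us comment on related work. A bijective reduction to type $A$ for products of one-row
crystals goes back to Shimozono \cite{Sh}. That an $R$-matrix with a crystal of large level involves a
diagram automorphism was found, for one-row crystals, by Hatayama, Kuniba and Takagi
\cite{HKT}. Kwon \cite{Kw} describes $B^{n,S}$ by tableaux whose shapes are tiled by
$\dia$, which suggested our choice of this crystal. The shift of riggings is the
linearized box-ball flow of \cite{KOSTY}, and operators on coriggings were introduced by
Salisbury and Scrimshaw \cite{SalS}. For diagram automorphisms acting on rigged
configurations in type $A$, see \cite{SW}.

The scope of our results is limited. They give no new case of $X=M$, which is known for all nonexceptional
types \cite{OSSc}, and they say nothing about exceptional types. Our bound on the rank
is also cruder than the one under which $\Psi$ is defined.

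\section{Paths and rigged configurations}

\subsection{Crystals}\label{subsec:crystals}
From now on $\geh$ is one of $D_{n+1}^{(2)},C_n^{(1)},D_n^{(1)}$, with $\dia$ the partition
$(1),(2),(1,1)$ respectively. We set
\[
m=\begin{cases}n-1&\text{for }D_{n+1}^{(2)},\ C_n^{(1)},\\ n-2&\text{for }D_n^{(1)},\end{cases}
\qquad N=m-1,\qquad K=I\setminus\{n\}.
\]
The word classical refers to the nodes $I\setminus\{0\}$. Classical weights are regarded as
affine weights of level zero. We write $\varpi_a$ for the classical fundamental weights and identify
partitions with dominant weights in the usual way.

For KR crystals we refer to \cite{FOS1}. We use Kashiwara's convention for tensor
products, which is opposite to that of \cite{KSS,OSSS,OSSc}. Thus $e_i$ acts on the first factor of
$b_1\ot b_2$ if and only if $\vp_i(b_1)\ge\ve_i(b_2)$, and
\begin{equation}\label{eq:eps}
\ve_i(b_1\ot b_2)=\max\bigl(\ve_i(b_1),\ \ve_i(b_2)-\langle h_i,\wt b_1\rangle\bigr).
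\end{equation}
If $b_1\ot b_2$ is a path, so is $b_1$. The unique element of weight $s\varpi_r$ in $B^{r,s}$ is
denoted by $u_{r,s}$.

Tensor products of KR crystals are connected, and there is exactly one isomorphism between
two orderings of the same factors \cite{O}. We denote all of these isomorphisms by $R$.

For $r\le m$ there is a bijection $\sigma$ of $B^{r,s}$ with $\sigma e_i=e_{n-i}\sigma$ for all $i\in I$
\cite{LOS}. It acts on tensor products factor by factor, and on weights by
$\La_i\mapsto\La_{n-i}$. It commutes with $R$, by the uniqueness of $R$. An element $x$ is
$K$-highest if and only if $\sigma(x)$ is a path.

Suppose all $r_j\le m$. We say that a path in $B$ is \emph{of type $A$} if its weight is a partition
of $|B|$ with at most $n-2$ rows. The coordinates of a weight of $B^{r,s}$ add up to at most $rs$,
with equality only for rectangular tableaux in the letters $1,\ldots,n$. So every factor of a path of type $A$
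is such a tableau, and the path is also a path for the affine algebra of type $A$.
Initial segments and $R$-images of paths of type $A$ are again of type $A$.

\subsection{The crystal $B^{n,S}$}
Put $U=B^{n,S}$ and $u=u_{n,S}$. The crystal $U$ is classically irreducible. With
$\ve=\sum_i\ve_i\La_i$ and $\vp=\sum_i\vp_i\La_i$ we have
\begin{equation}\label{eq:u}
\ve(u)=S\La_0,\qquad\vp(u)=S\La_n.
\end{equation}
We use the perfectness of $U$ in the following form \cite{KMN,FOS2,ST}.

\begin{prop}\label{prop:perfect}
For every $t\in U$ the level of $\ve(t)$ is at least $S$. For every dominant $\La$ of level $S$
there is a unique $t\in U$ with $\ve(t)=\La$. It satisfies $\vp(t)=\tau(\La)$, where $\tau$ is an
automorphism of the Dynkin diagram that does not depend on $\La$.
\end{prop}

By \eqref{eq:u} we have $\tau(0)=n$, which forces $\tau(i)=n-i$ for $i\le n-2$. Hence
\begin{equation}\label{eq:tau}
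\tau(\eta)=\sigma(\eta)\quad\text{for every partition $\eta$ with at most $n-2$ rows.}
\end{equation}

\subsection{Rigged configurations}
A rigged configuration $(\nu,J)$ consists of diagrams $\nu^{(1)},\ldots,\nu^{(n)}$ together with an
integer, the rigging, for each row. A row of $\nu^{(a)}$ with $i$ boxes is called a string of color $a$ and
length $i$. Boxes have width $1$, except that those of color $n$ have width $2$ for $C_n^{(1)}$.
Let $Q_i^{(a)}$ be the area of the part of $\nu^{(a)}$ within distance $i$ of its left edge, and put
$Q^{(0)}_i=0$. The vacancy numbers with respect to $B$ are
\[
p_i^{(a)}=\sum_{j:\,r_j=a}\min(i,s_j)+\bigl(Q_i^{(a-1)}-2Q_i^{(a)}+Q_i^{(a+1)}\bigr),
\]
except that at the following nodes the expression in parentheses is replaced:
\[
\begin{array}{lll}
D_{n+1}^{(2)}:& a=n:& 2Q_i^{(n-1)}-2Q_i^{(n)},\\[2pt]
C_n^{(1)}:& a=n:& Q_{2i}^{(n-1)}-Q_{2i}^{(n)},\\[2pt]
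D_n^{(1)}:& a=n-2:& Q_i^{(n-3)}-2Q_i^{(n-2)}+Q_i^{(n-1)}+Q_i^{(n)},\\[2pt]
& a=n-1,n:& Q_i^{(n-2)}-2Q_i^{(a)}.
\end{array}
\]
A string of color $a$, length $i$ and rigging $x$ has corigging $p_i^{(a)}-x$. It is singular if its
corigging is $0$. Let $\theta$ be the map that exchanges riggings and coriggings. We call $(\nu,J)$
\emph{admissible} if all vacancy numbers, riggings and coriggings are nonnegative.

The Kashiwara operator $e_a$ on rigged configurations is defined as follows \cite{Sch,SchS}. If no string of
color $a$ has a negative rigging, the result is $0$. Otherwise, let $x$ be the smallest rigging of color $a$ and
take a shortest string with this rigging. Remove a box from it, give it the rigging $x+1$, and keep the
coriggings of all other strings. The admissible rigged configurations are the highest elements of a
classical crystal $\RC(B)$.

Let $\xi$ be the Lusztig involution of a classical crystal, extended to tensor products by
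$\xi(b_1\ot\cdots\ot b_L)=\xi(b_L)\ot\cdots\ot\xi(b_1)$. For a path $b$ put $b^\vee=\High(\xi(b))$.
This is an involution on paths.

\begin{theorem}[\cite{KSS,DS,Sak,OSSS,OSSc}]\label{th:Phi}
There are bijections $\Phi:B\to\RC(B)$, one for each $B$, with the following properties.
\begin{enumerate}
\item $\Phi$ is an isomorphism of classical crystals.
\item $\Phi\circ R=\Phi$.
\item $\Phi(b^\vee)=\theta(\Phi(b))$ for every path $b$.
\item For a path $b$, $\Phi(b\ot u_{r,s})$ has the same diagrams and riggings as $\Phi(b)$.
\item For any $c\in B$, $\Phi(u_{r,s}\ot c)$ has the same diagrams and coriggings as $\Phi(c)$.
\item On paths of type $A$, $\Phi$ coincides with the bijection $\Phi^A$ of \cite{KSS}.
\end{enumerate}
The bijection $\Phi^A$ also satisfies \textup{(2)}.
\end{theorem}

Properties (1)--(3) are theorems of the cited papers. Properties (4)--(6) are read off from the
recursive construction of $\Phi$, which appends letters at the right end. In particular, (5)
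holds because $\Phi(u_{r,s})$ is empty and the later steps depend only on lengths and coriggings.
That this construction computes $\Phi$ on all of $B$, and not only on paths, is shown in \cite{DS} for type
$A$ and in \cite{Sak,OSSS} for $D_n^{(1)}$. The types $C_n^{(1)}$ and $D_{n+1}^{(2)}$ inherit (5) from
$A_{2n-1}^{(1)}$, into which they are embedded in \cite{OSSc}.

\subsection{Stability and the map $\Psi$}\label{subsec:Psi}
Assume now that
\begin{equation}\label{eq:rank}
n\ge3|B|+4.
\end{equation}
For a partition $\kappa$ tiled by $\dia$, we say that $\nu$ \emph{has tail $\kappa$} if
$\nu^{(N)}=\nu^{(m)}=\kappa$ and the remaining diagrams are as follows. For $D_{n+1}^{(2)}$ and $C_n^{(1)}$,
$\nu^{(n)}$ has the same shape as $\kappa$. For $D_n^{(1)}$, both $\nu^{(n-1)}$ and $\nu^{(n)}$ arise from $\kappa$ by
halving every column. In this situation $p_i^{(a)}=0$ for all $a\ge m$ and all $i$.

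Let $(\nu,J)\in\RC(B)$ be admissible of weight $\la$. By \cite[Proposition 2.5]{OS}, it has a
tail $\mu$ with $|\mu|=|B|-|\la|$, and
\begin{equation}\label{eq:stable}
\nu^{(a)}=\mu\qquad\text{for }2|B|\le a\le m.
\end{equation}
In particular all riggings of colors $a\ge m$ are $0$.

The vacancy numbers of colors $a\le N$ involve the higher colors only through $\kappa=\nu^{(m)}$. We call a
\emph{state} a partition $\kappa$ together with strings of colors $1,\ldots,N$ whose vacancy numbers, riggings and
coriggings are nonnegative.

\begin{definition}[\cite{OS}]\label{def:delta}
Let $l$ be the length of a row of $\kappa$. The operation $\delta_l$ on a state is the following.
\begin{enumerate}
\item[(i)] Put $l_{N+1}=l$. For $a=N,N-1,\ldots$ select a shortest singular string of color $a$ among those
of length at least $l_{a+1}$, and let $l_a$ be its length. Stop when there is no such string or no color is left.
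Let $k$ be the least index for which $l_k$ is defined.
\item[(ii)] Remove a box from a row of length $l$ of $\kappa$ and from every selected string.
\item[(iii)] Make the shortened strings singular, and keep all other riggings.
\end{enumerate}
We call $(l,k)$ the \emph{record} of this step.
\end{definition}

The map $\Psi$ starts from $\kappa=\mu$ and removes the columns of $\mu$ from right to left, applying
$\delta_l$ once for each box of the $l$-th column. The remaining strings form $\Psi_1(\nu,J)$. The tableau
$\Psi_2(\nu,J)$ is grown from the inner shape $\la$: the $j$-th step within a column, with record $(l,k)$, appends the
letter $j$ to row $k$. By \cite[Theorem 3.3]{OS}, $\Psi_1(\nu,J)$ is an admissible rigged configuration of
type $A$ whose weight $\eta$ is a partition of $|B|$, and $\Psi_2(\nu,J)$ is an LR tableau of shape $\eta/\la$ and
weight $\mu$. Moreover $\Psi$ is a bijection onto the set of such pairs.

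\section{The comparison}

\subsection{Definitions}
Put $e_a^*=\theta e_a\theta$. Explicitly, $e_a^*$ finds the smallest corigging $x$ of color $a$ and gives $0$ unless
$x<0$. If $x<0$, it removes a box from a shortest string with corigging $x$, gives that string the corigging $x+1$, and
keeps all other \emph{riggings}. If $\theta(\nu,J)\in\RC(B)$, we write
\[
\High^*(\nu,J)=\theta\,\High\,\theta(\nu,J).
\]
It is reached by applying the operators $e_a^*$ in any order until all of them give $0$.

\begin{definition}
The map $Z$ adds $i$ to the rigging of every string of color $n$ and length $i$, and changes nothing else.
\end{definition}

\begin{definition}
For $x\in B$ write $R(u\ot x)=y\ot t$, where $y\in B$ and $t\in U$. We put $\Theta(x)=\High(y)$.
\end{definition}

If $x$ is a path, then $u\ot x$ is a path, so $\Theta(x)=y$. In what follows, ``for large $S$'' means for all
$S$ above a bound depending only on $\geh$ and $B$.

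\subsection{Main statements}
The following two theorems compute $\Theta$ on the two sides.

\begin{theorem}\label{th:rc}
Assume \eqref{eq:rank}. For large $S$ and every path $b\in B$ we have
\[
\Phi(\Theta(b))=\High^*\bigl(Z\,\Phi(b)\bigr)=\Psi_1(\Phi(b)).
\]
\end{theorem}

\begin{theorem}\label{th:crystal}
Assume that all $r_j\le m$. For large $S$, if $x\in B$ and $\Theta(x)$ is of type $A$, then
\[
\Theta(x)=\High(\sigma(x)).
\]
\end{theorem}

Let $b$ be a path. By Theorem \ref{th:rc}, the weight of $\Theta(b)$ is a partition of $|B|$. It has at most $|B|\le n-2$
rows, so $\Theta(b)$ is of type $A$ and Theorem \ref{th:crystal} applies. With Theorem \ref{th:Phi} (6) we obtain our
main result.

\begin{theorem}\label{th:main}
Let $\geh$ be $D_{n+1}^{(2)}$, $C_n^{(1)}$ or $D_n^{(1)}$, and let $B$ be a tensor product of KR crystals with
$n\ge3|B|+4$. For every path $b\in B$, the path $\High(\sigma(b))$ is of type $A$, and
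\[
\Psi_1(\Phi(b))=\Phi^A\bigl(\High(\sigma(b))\bigr).
\]
\end{theorem}

\begin{example}
Let $B=B^{1,1}\ot B^{1,1}$ and $b=1\ot\bar1$, so that $\sigma(b)=\bar n\ot n$. All riggings of $\Phi(b)$ are $0$.

For $D_n^{(1)}$ we have $\nu^{(a)}=(1,1)$ for $a\le m$. The two steps of $\Psi$ have records $(1,1)$ and $(1,2)$.
They leave one string of color $1$, which corresponds to $1\ot2$. This is the highest element of the component of
$\bar n\ot n$.

For $C_n^{(1)}$ we have $\nu^{(a)}=(2)$ for $a\le m$. The records are $(2,1)$ and $(1,1)$, and no string is left. Accordingly
$\High(\bar n\ot n)=1\ot1$.
\end{example}

\subsection{Proof of Theorem \ref{th:rc}}
We begin with the first equality, which needs no assumption on the rank.

\begin{prop}\label{prop:shift}
Let $b\in B$ be a path, and let $S$ be at least the length of every string of $\Phi(b)$. Write $R(u\ot b)=y\ot t$.
Then $(y\ot t)^\vee=u\ot c$ for an element $c$ with $\High(c)=y^\vee$, and
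\[
\Phi(c)=\theta\bigl(Z\,\Phi(b)\bigr),\qquad\Phi(y)=\High^*\bigl(Z\,\Phi(b)\bigr).
\]
Here $\theta$ is taken with respect to $B$.
\end{prop}

\begin{proof}
The path $(y\ot t)^\vee$ is obtained from $\xi(t)\ot\xi(y)$ by classical raising operators. Its first factor is a path
in $U$, hence equals $u$. Its second factor $c$ lies in the component of $\xi(y)$, so $\High(c)=y^\vee$.

Adjoining $U$ to $B$ increases $p_i^{(n)}$ by $\min(i,S)$ and changes no other vacancy number. By Theorem \ref{th:Phi} (5),
$\Phi(u\ot b)$ therefore has the diagrams and riggings of $Z\,\Phi(b)$. By (2), so does $\Phi(y\ot t)$. By (3), these riggings are the
coriggings of $\Phi(u\ot c)$, and by (5) they are the coriggings of $\Phi(c)$. This is the first formula. Finally (3) and (1) give
\[
\Phi(y)=\theta\,\Phi(y^\vee)=\theta\,\High\,\Phi(c)=\High^*\bigl(Z\,\Phi(b)\bigr).\qedhere
\]
\end{proof}

For $C_n^{(1)}$ the operators $e_a^*$ will remove the boxes of $\mu$ in a different order from $\Psi$. The next lemma shows
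that the order is immaterial. A \emph{complete sequence} is a sequence of operations $\delta_l$ that empties $\kappa$.

\begin{lemma}\label{lem:order}
Each $\delta_l$ sends states to states. All complete sequences starting from a given state have the same result.
Moreover, the records of one complete sequence determine the records of any other with prescribed lengths $l$, by a
rule that depends only on $N$.
\end{lemma}

\begin{proof}
Relabel the colors by $a\mapsto N+1-a$. A state is then an admissible rigged configuration of type $A_N^{(1)}$ for the crystal
\[
\Bigl(\bigotimes_jB^{N+1-r_j,s_j}\Bigr)\ot B^{1,\kappa_1}\ot B^{1,\kappa_2}\ot\cdots,
\]
because the one-row factors contribute the term $Q_i^{(m)}$ to the vacancy numbers of the former color $N$. Let $z\ot w$ be the
corresponding path, where $w$ lies in the product of the one-row factors.

Use $R$ on $w$ to bring a factor $B^{1,l}$ to the right end. This does not change the rigged configuration. Now split off the
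last letter of that factor and delete it. By the recursive definition of $\Phi^A$ \cite{KSS}, the effect on the rigged configuration is exactly
$\delta_l$, and the deleted letter is $N+2-k$ if the record is $(l,k)$. Hence the result is again a state.

None of these operations changes $z$. So every complete sequence ends at $\Phi^A(z)$. Its records are computed from $w$ alone, and $w$
is recovered from them by reversing the steps. This proves the last assertion.
\end{proof}

\begin{lemma}\label{lem:tail}
Start from the state of an admissible element of $\RC(B)$, and assume \eqref{eq:rank}. After $j$ steps of any complete sequence we have
$\nu^{(a)}=\kappa$ for $2|B|+j\le a\le N$. At every step $l_N=l$.
\end{lemma}

\begin{proof}
For $j=0$ this is \eqref{eq:stable}. Suppose it holds for some $j<|\mu|$. Then $p_i^{(a)}=0$ for $2|B|+j<a\le N$, so all strings of these colors are
singular. This range of colors is not empty, since $|\mu|\le|B|$ and $N\ge3|B|+1$. The next operation $\delta_l$ shortens a string of
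length $l$ in each of these colors, which gives the assertion for $j+1$.
\end{proof}

We next express $\delta_l$ through the operators $e_a^*$. Suppose that a box is removed from a string of color $a\le N$ and length $i$, and that the other riggings are kept.
Then, among the other strings, only those of length at least $i$ change their coriggings. The change is $+2$ in color $a$
and $-1$ in the colors $a\pm1$.

\begin{lemma}\label{lem:descent}
Suppose that the colors $a\le N$ and $\kappa=\nu^{(m)}$ form a state. Remove a box from a row of length $l$ of $\nu^{(m)}$, keeping the riggings
of colors $a\le N$. Then apply $e_N^*,e_{N-1}^*,\ldots$ once each, for as long as the result is nonzero. The outcome on the colors $a\le N$ is $\delta_l$, and the
operators applied are $e^*_N,\ldots,e^*_k$, where $(l,k)$ is the record.
\end{lemma}

\begin{proof}
Suppose that a box has just been removed in color $a+1$ from a row of length $l_{a+1}$. In color $a$, the coriggings of the strings of length at least $l_{a+1}$ have dropped by $1$, and the
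others are unchanged. So the negative coriggings of color $a$ all equal $-1$, and they belong to the formerly singular strings of length at least $l_{a+1}$.

If there is no such string, then $e_a^*$ gives $0$ and $\delta_l$ stops as well. Otherwise $e_a^*$ shortens a shortest one, of length $l_a$, and makes it
singular. The removal in color $a-1$, if there is one, takes place at a length $l_{a-1}\ge l_a$. It does not affect the vacancy number of the shortened string, which has length $l_a-1$.
So that string remains singular. All other riggings are kept, as in Definition \ref{def:delta}.
\end{proof}

We refer to the procedure of Lemma \ref{lem:descent} as the \emph{descent}. By Lemma \ref{lem:tail} we will always have $l_N=l$. Thus a descent
lowers by $1$ the coriggings of the strings of color $m$ and length at least $l$. It changes no other corigging of color $a\ge m$.

\begin{proof}[Proof of Theorem \ref{th:rc}]
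By Proposition \ref{prop:shift} it remains to compute $\High^*(Z\,\Phi(b))$. We proceed in rounds. At the start of each round the following will hold.
\begin{enumerate}
\item[(a)] The configuration has a tail $\kappa$. The colors $a\le N$ together with $\kappa$ form a state, obtained from that of $\Phi(b)$ by operations $\delta_l$.
\item[(b)] Strings of color $a$ with $m\le a<n$ have rigging $0$. A string of color $n$ and length $i$ has rigging $i$.
\end{enumerate}
This is true for $Z\,\Phi(b)$, with $\kappa=\mu$. Under (a) and (b) the strings of colors $m\le a<n$ are singular, and a string of color $n$ and length $i$ has corigging $-i$.

Suppose $\kappa\ne\emptyset$, and put $l=\kappa_1$. Every round begins with $e_n^*$. This shortens a longest string of color $n$, say of length $i$, and gives it the corigging $1-i$.
The rest of the round depends on $\geh$.

\medskip\noindent
\underline{Case 1: $\geh=D_{n+1}^{(2)}$.}
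Here $i=l$. The strings of color $m$ and length $l$ now have corigging $-1$, and the shorter ones are singular. So $e_m^*$ shortens a string of length $l$ and makes it singular.
The descent then performs $\delta_l$.

\medskip\noindent
\underline{Case 2: $\geh=D_n^{(1)}$.}
Again $i=l$. As in Case 1, we apply $e_m^*$ and the descent, which perform $\delta_l$. Since $\kappa$ is tiled by vertical dominoes, at least one string of color $m$ and length $l$ is left.
Each such string now has corigging $-1+2-1=0$.

The removal in color $m=n-2$ has lowered to $-1$ the coriggings of the strings of color $n-1$ and length $l$. So $e_{n-1}^*$ shortens one of them and makes it singular.
This lowers to $-1$ the coriggings of the remaining strings of color $m$ and length $l$. We apply $e_m^*$ and the descent once more, which perform a second $\delta_l$.

\medskip\noindent
\underline{Case 3: $\geh=C_n^{(1)}$.}
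Here $l=2i$, all rows of $\kappa$ are even, and the box removed by $e_n^*$ has width $2$. The strings of color $m$ and length $l$ now have corigging $-2$, and the shorter ones are singular.
So $e_m^*$ turns one of the former into a string of length $l-1$ and corigging $-1$. The descent performs $\delta_l$.

The other strings of color $m$ and length $l$ now have corigging $-2+2-1=-1$. The string of length $l-1$ still has corigging $-1$, and it is the shortest string with this corigging. So $e_m^*$
shortens it to length $l-2$ and makes it singular. The descent performs $\delta_{l-1}$.

\medskip
In each case, Lemma \ref{lem:tail} shows that (a) holds again, with one tile removed from $\kappa$. Hence the vacancy numbers of colors $a\ge m$ are again $0$.
The strings of these colors that were not shortened have kept their riggings. For a string that was shortened, all later removals in the round take place
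strictly to the right of its final end, so they do not change its corigging. That corigging is $0$ in the colors $a<n$, and it is $1-i$ for the string of color $n$, which now has length $i-1$.
So (b) holds again.

When $\kappa=\emptyset$, no string of color $a\ge m$ is left and all coriggings are nonnegative. We have therefore reached $\High^*(Z\,\Phi(b))$, and we have done so by a complete sequence of
operations $\delta_l$. By Lemma \ref{lem:order} the result is $\Psi_1(\Phi(b))$.
\end{proof}

\subsection{Proof of Theorem \ref{th:crystal}}
In this subsection all factors $B^{r,s}$ other than $U$ have $r\le m$. We take $S$ at least as large as every value of $\ve_0$ and $\ve_n$ on the crystals under consideration.

\begin{lemma}\label{lem:K}
Let $x\in B$ and $R(u\ot x)=y\ot t$. If $i\in K$ and $e_ix\ne0$, then $R(u\ot e_ix)=e_i(y\ot t)$. If moreover $i=0$, this element equals $y\ot e_0t$.
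In particular $\Theta$ is constant on the $K$-components of $B$.
\end{lemma}

\begin{proof}
Since $\vp_i(u)=0<\ve_i(x)$, we have $e_i(u\ot x)=u\ot e_ix$. This gives the first assertion. For $i=0$, \eqref{eq:eps} and \eqref{eq:u} give
\[
\ve_0(y\ot t)=\ve_0(u\ot x)=S+\ve_0(x)>\ve_0(y).
\]
Hence $\ve_0(t)>\vp_0(y)$, and $e_0$ acts on $t$. So $e_0$ leaves $y$ unchanged, while $e_1,\ldots,e_{n-1}$ keep $y$ in its classical component.
\end{proof}

\begin{lemma}\label{lem:weight}
Let $x\in B$ be $K$-highest and $R(u\ot x)=y\ot t$. Then $y$ is a path, and
\[
\ve(t)=S\La_0+\wt y,\qquad\wt x=\tau(\wt y).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:eps}, \eqref{eq:u} and $\ve_n(x)\le S$, we have $\ve(y\ot t)=\ve(u\ot x)=S\La_0$. Using \eqref{eq:eps} again, we see that $y$ is a path and that
$\ve(t)\le S\La_0+\wt y$ coefficientwise. The right-hand side has level $S$. By Proposition \ref{prop:perfect}, equality holds and $\vp(t)=S\La_n+\tau(\wt y)$. Therefore
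\[
\wt u+\wt x=\wt y+\vp(t)-\ve(t)=S(\La_n-\La_0)+\tau(\wt y).
\]
Since $\wt u=S(\La_n-\La_0)$, the lemma follows.
\end{proof}

For a path $p$ of type $A$ put $\pi(p)=\Theta(\sigma^{-1}(p))$. By Lemma \ref{lem:weight}, this is the first component of $R(u\ot\sigma^{-1}(p))$. The map $\pi$ has three properties.
\begin{enumerate}
\item[(i)] $\pi(p)$ is a path of the same weight as $p$. In particular it is of type $A$.
\item[(ii)] If $p=p_1\ot p_2$, then $\pi(p)=\pi(p_1)\ot z$ for some $z$ with $\wt z=\wt p_2$.
\item[(iii)] $\pi$ commutes with $R$.
\end{enumerate}
Property (i) follows from Lemma \ref{lem:weight} and \eqref{eq:tau}. For (ii), move $U$ first past the factors of $p_1$ and then past those of $p_2$, and use (i) for the weight of $z$.
Property (iii) follows from the uniqueness of $R$.

\begin{prop}\label{prop:rigid}
For large $S$ we have $\pi(p)=p$ for all paths $p\in B$ of type $A$.
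\end{prop}

\begin{proof}
We use induction on the number of factors $B^{r,s}$ of $B$ with $s>1$. Only finitely many tensor products occur in the argument, so one bound on $S$ serves for all of them.

Suppose that there is no such factor. By (i) and (ii), corresponding factors of $p$ and $\pi(p)$ have the same weight. They are columns in the letters $1,\ldots,n$, and such a column is determined by its weight.
So $\pi(p)=p$.

Otherwise, by (iii), we may assume that $B=B'\ot B^{r,s}$ with $s>1$. Put
\[
B''=B'\ot(B^{r,1})^{\ot s},\qquad v=u_{r,1}^{\ot s}.
\]
Since $s\ge\min(i,s)$, the vacancy numbers with respect to $B''$ are at least those with respect to $B$. So the diagrams and riggings of $\Phi(p)$ are admissible for $B''$. They come from a path $p''\in B''$, which has the
same weight as $p$ and is thus of type $A$.

By Theorem \ref{th:Phi} (4), the paths $p\ot v$ and $p''\ot u_{r,s}$ have the same rigged configuration. They lie in two orderings of the same factors, so Theorem \ref{th:Phi} (2) gives
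\begin{equation}\label{eq:flush}
R(p\ot v)=p''\ot u_{r,s}.
\end{equation}
Both sides are paths of type $A$. The elements $v$ and $u_{r,s}$ are the only elements of weight $s\varpi_r$ in their crystals. Hence (ii) and the induction hypothesis for $B''$ give
\[
\pi(p\ot v)=\pi(p)\ot v,\qquad\pi(p''\ot u_{r,s})=\pi(p'')\ot u_{r,s}=p''\ot u_{r,s}.
\]
Applying $\pi$ to \eqref{eq:flush} and using (iii), we get $R(\pi(p)\ot v)=R(p\ot v)$. So $\pi(p)=p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crystal}]
Let $x_0$ be the $K$-highest element of the $K$-component of $x$, and put $p=\sigma(x_0)=\High(\sigma(x))$. By Lemma \ref{lem:K} we have $\Theta(x_0)=\Theta(x)$. Let $\eta$ be the weight of this path.
Lemma \ref{lem:weight} and \eqref{eq:tau} give $\wt x_0=\sigma(\eta)$, that is, $\wt p=\eta$. Hence $p$ is of type $A$, and Proposition \ref{prop:rigid} yields $\Theta(x_0)=\pi(p)=p$.
\end{proof}

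\section{The Littlewood--Richardson tableau}

For a path $b$ write $T(b)=\Psi_2(\Phi(b))$. We say that two elements of classical crystals have the \emph{same position} if an isomorphism between their components
carries one to the other.

\begin{theorem}\label{th:LR}
Let $B$ and $\tilde B$ satisfy \eqref{eq:rank}, and let $b\in B$ and $\tilde b\in\tilde B$ be paths. Then $T(b)=T(\tilde b)$ if and only if $\sigma(b)$ and $\sigma(\tilde b)$ have the same position.
\end{theorem}

\begin{proof}
Put $p=\High(\sigma(b))$ and $\tilde p=\High(\sigma(\tilde b))$. By Theorem \ref{th:main}, the weight of $p$ is the outer shape of $T(b)$, and likewise for $\tilde p$. So either condition implies that $p$ and $\tilde p$
have the same weight $\eta$, and we assume this. Choose $S$ large for both $B$ and $\tilde B$. Then
\[
R(u\ot b)=p\ot t,\qquad R(u\ot\tilde b)=\tilde p\ot\tilde t
\]
for some $t,\tilde t\in U$. We show that each of the two conditions is equivalent to $t=\tilde t$.

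Put $x_0=\sigma^{-1}(p)$ and $\tilde x_0=\sigma^{-1}(\tilde p)$. By Lemma \ref{lem:weight} and Proposition \ref{prop:perfect}, $R$ sends $u\ot x_0$ and $u\ot\tilde x_0$ to $p\ot t_0$ and $\tilde p\ot t_0$, with the same $t_0$.
Write $b=Fx_0$, where $F$ is a product of operators $f_i$ with $i\in K$, and follow $F$ one operator at a time using Lemma \ref{lem:K}. The operator $f_0$ always acts on the factor in $U$. The action of the other $f_i$ depends only on
that factor and on the position of the first factor. Hence
\[
R(u\ot F\tilde x_0)=\tilde p\ot t.
\]
Thus $t=\tilde t$ if and only if $\tilde b=F\tilde x_0$, that is, if and only if $\sigma(b)$ and $\sigma(\tilde b)$ have the same position.

Now write $(p\ot t)^\vee=u\ot c$ and $(\tilde p\ot\tilde t)^\vee=u\ot\tilde c$, as in Proposition \ref{prop:shift}. The involution ${}^\vee$ commutes with isomorphisms of classical components. So $t=\tilde t$ if and only if $c$ and $\tilde c$ have the same position.

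The rounds in the proof of Theorem \ref{th:rc} raise $c$ to $\High(c)$, each $e_a^*$ corresponding to $e_a$. They can be described in terms of the crystal alone. At the start of a round, $\ve_n$ equals $l$, or $l/2$ for $C_n^{(1)}$.
A descent continues for as long as the next operator is nonzero. Hence the position of $c$ determines the records $(l,k)$ of the rounds. Conversely, these records determine the sequence of operators, and therefore, given $\eta$, the position of $c$.

By Lemma \ref{lem:order}, the records of the rounds and the records of $\Psi$ determine each other. Given $\eta$, the records of $\Psi$ determine $T(b)$. Conversely $T(b)$ determines them, because each column of $\mu$ contributes the rightmost
occurrences of $1,2,\ldots$ that remain when the columns are undone in reverse order \cite[Definition 3.4]{OS}. So $c$ and $\tilde c$ have the same position if and only if $T(b)=T(\tilde b)$.
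\end{proof}

Theorems \ref{th:main} and \ref{th:LR} together give the commutative diagram of the introduction.

\end{document}
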